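\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
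\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Distinguished representations of simply laced groups]{Tensor products of exceptional representations and Savin's problem for simply laced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Savin's conjecture, exceptional representations, Chevalley involution, Lusztig--Vogan module}

\begin{abstract}
Let $\theta$ be an exceptional representation of the double cover of a split, simply connected $p$-adic group of type $A$, $D$ or $E$, with $p$ large. We prove that $\theta\otimes\theta^\vee$ maps nontrivially to an unramified principal series exactly when the Satake parameter is conjugate into the connected fixed group of a Chevalley involution of the dual group. This extends to all simply laced types the criterion conjectured by Savin for $\GL_n$. Uniqueness fails outside type $A$: for $E_6$, $E_7$ and $E_8$ the generic multiplicities are $3$, $36$ and $135$. We also prove that all multiplicities are finite, and identify the whole Iwahori component of $\theta\otimes\theta^\vee$ with a direct summand of the functions on a ramified Galois symmetric space.
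\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\QQ_p$, and let $G$ be the group of $F$-points of a split, simple, simply connected group of type $A$, $D$ or $E$. The metaplectic double cover $\widetilde G$ has finitely many exceptional (or theta) representations, analogous to those of Kazhdan and Patterson \cite{KP}. Fix one of them, $\theta$. Then $\theta\otimes\theta^\vee$ is a representation of $G$. For an admissible representation $\pi$ of $G$ put
\[
m(\pi)=\dim\Hom_G(\theta\otimes\theta^\vee,\pi^\vee),
\]
and call $\pi$ distinguished if $m(\pi)\neq0$. \emph{Throughout, $p$ is assumed to exceed a bound which depends only on the root system and on the ramification index of $F/\QQ_p$.}

For $\GL_n$, Savin \cite{Savin} conjectured that the distinguished spherical representations with trivial central character are those whose Satake parameter lies in $\mathrm{SO}_n(\CC)$. Our main result gives the law for every simply laced group, together with the multiplicities. Let $G^\vee$ be the dual group. A Chevalley involution of $G^\vee$ is an involution which acts by inversion on some maximal torus; it is unique up to conjugacy. Let $K^\vee$ be the identity component of its fixed group, and define $m(G)$ by the following table, in which $j=\lfloor n/2\rfloor$.
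\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
G&A_{n-1}&D_n&E_6&E_7&E_8\\\hline
\operatorname{Lie}K^\vee&\mathfrak{so}_n&\mathfrak{so}_n\oplus\mathfrak{so}_n&\mathfrak{sp}_8&\mathfrak{sl}_8&\mathfrak{so}_{16}\\
m(G)&1&\frac12\binom{2j}{j}&3&36&135
\end{array}
\]
We identify an unramified character $\chi$ of the split torus with an element of $G^\vee$, and denote the corresponding principal series by $I(\chi)$.

\begin{theorem}\label{thm:main}
The representation $I(\chi)$, irreducible or not, is distinguished if and only if $\chi$ is conjugate to an element of $K^\vee$. In this case $m(I(\chi))\geq m(G)$, and equality holds on a Zariski dense open subset of the set of such $\chi$.
\end{theorem}

For example, $135=[W(E_8):W(D_8)]$ is the number of ways in which a general unramified parameter for $E_8$ factors through $K^\vee=\mathrm{Spin}_{16}/\mu_2$. For irreducible representations we obtain the following.

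\begin{theorem}\label{thm:lift}
The semisimple parameters of the irreducible distinguished representations with an Iwahori fixed vector are exactly the semisimple classes of $G^\vee$ which meet $K^\vee$. In particular, every distinguished spherical representation of $G$ is an unramified lift from the split group dual to $K^\vee$.
\end{theorem}

Savin proved his conjecture for $\GL_3$. For general $n$, Kable \cite{Kable2} proved that lifts are distinguished, and Kaplan \cite{Kaplan1} proved the converse and characterized the irreducible distinguished principal series. Later work treated generic representations \cite{Kaplan2}, local symmetric square factors and uniqueness \cite{Yamana}, and the global period of Bump and Ginzburg \cite{BG,KY}. Kaplan also constructed distinguished representations of $\mathrm{GSpin}_{2n+1}$ from those of $\GL_n$ \cite{Kaplan3}. We know of no earlier result on this problem in types $D_n$ ($n\geq4$) and $E$, not even the finiteness of $m(\pi)$. We prove finiteness for representations of arbitrary depth. Let $G_{x,r+}$ denote the Moy--Prasad groups.

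\begin{theorem}\label{thm:depth}
Let $\theta,\theta'$ be exceptional and $r\geq0$. The summand of $\theta\otimes\theta'$ of depth at most $r$ is generated by the spaces $\theta^{G_{x,r+}}\otimes\theta'^{\,G_{x,r+}}$. In particular it is finitely generated, and $\Ext^i_G(\theta\otimes\theta',\pi)$ is finite dimensional for every irreducible $\pi$ and every $i\geq0$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:lift} follow from a description of the entire Iwahori component. Let $I$ be an Iwahori subgroup of $G$ and let $E/F$ be a ramified quadratic extension. The groups $G(E)$ and $G(F)$ have the same Iwahori--Hecke algebra $\HH$. After conjugation by the adjoint group, $\theta$ has a nonzero $G(\oo)$-fixed vector, where $\oo$ is the ring of integers.

\begin{theorem}\label{thm:galois}
Assume $\theta$ has a nonzero $G(\oo)$-fixed vector. Then the $\HH$-module $(\theta\otimes\theta^\vee)^I$ is isomorphic to a direct summand of $C_c^\infty(G(E)/G(F))^{I_E}$.
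\end{theorem}

The summand is generated by explicit characteristic functions, see Proposition~\ref{prop:galois}. Thus a distinguished Iwahori-spherical representation of $G(F)$ corresponds to a $G(F)$-distinguished representation of $G(E)$. This accounts for the Chevalley involution, which also governs Prasad's conjectures on Galois pairs \cite{Prasad}. We do not give a closed rule for deciding which constituents of a reducible $I(\chi)$ are distinguished. In particular, at points of reducibility we do not prove the converse of the last assertion of Theorem~\ref{thm:lift}.

The arguments for $\GL_n$ rest on the derivatives of $\theta$ \cite{Kable1}, and have no evident analog for other groups. Our proof is uniform and has three steps. First, the wave front set of $\theta$, computed by Karasiewicz, Okada and Wang \cite{KOW}, consists of elements with $(\ad X)^4=0$. We show that two such elements with nilpotent sum lie in the nilradical of one Borel subalgebra. This is a rigidity argument in the spirit of Katz \cite{Katz}. Combined with the technique of moving in the building, due to Moy--Prasad \cite{MP} and DeBacker \cite{DeB2}, it gives Theorem~\ref{thm:depth}.

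The second step concerns the semisimple characters of finite reductive groups that occur in $\theta$. We determine their Borel equivariant endomorphisms, and find them inside a Lusztig--Vogan module \cite{LV}. The upper bound for the dimension uses the Fourier transform on the Lie algebra to reduce to a generic additive problem, as in \cite{HLR}. The orbits which appear are model orbits, cf.\ \cite{AHV}. The lower bound comes from the submodule generated by the closed orbits; the analogous subcategory, where direct summands are allowed, was studied in \cite{LR}.

In the third step we compare inner products in $\theta\otimes\theta^\vee$ and on $G(E)/G(F)$, by counting Galois stable alcoves. For earlier uses of the building in the study of Galois pairs see \cite{Broussous}, and for the Hecke module of a general $p$-adic symmetric space see \cite{Shtotland}.

Section~\ref{sec:prelim} fixes notation and collects the properties of $\theta$. The three steps are carried out in Sections~\ref{sec:depth}, \ref{sec:finite} and \ref{sec:dist}.

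\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}
Let $\varpi$ be a uniformizer of $F$, $k$ the residue field, $q=|k|$, and $\zeta$ the nontrivial quadratic character of $k^*$. Fix a Borel subgroup $B=TN$. Let $\Phi$ be the root system, $W$ the Weyl group, $w_0$ its longest element and $\rho$ half the sum of the positive roots. We normalize $(\alpha,\alpha)=2$ and identify roots with coroots, writing $\alpha^\vee$ when $\alpha$ is used as a cocharacter. Then $\Lambda=\ZZ\Phi$ is the cocharacter lattice of $T$. Let $P$ be the dual lattice.

The unramified characters of $T$ form the maximal torus $\Hom(\Lambda,\CC^*)$ of $G^\vee$. Since $-w_0$ permutes a basis of $\Lambda$, we have $(1+w_0)\Lambda=\Lambda^{w_0}$, and
\[
S^\vee=\{\chi:\chi\text{ is trivial on }(1+w_0)\Lambda\}
\]
is a torus. It is the fixed torus of the pinned automorphism in the outer class of a Chevalley involution, hence is conjugate to a maximal torus of $K^\vee$. So $\chi$ is conjugate into $K^\vee$ if and only if $\chi\in W\cdot S^\vee$.

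The affine roots are the functions $\alpha+l$ ($l\in\ZZ$) on $\Lambda\otimes\RR$. Let $I$ be the Iwahori subgroup of the base alcove and $I^+$ its pro-$p$ radical. The cover splits uniquely over pro-$p$ subgroups and over root subgroups, and we regard these as subgroups of $\widetilde G$.

\subsection{Representations}\label{sub:reps}
Representations are smooth and complex, and $\ind$ is compact induction. We recall some facts from \cite{MP}. Let $\mathfrak g$ be the Chevalley Lie algebra. For $x\in\Lambda\otimes\RR$ and $s>0$, let $\sG_x$ be the connected reductive subgroup containing $T$ with roots $\{\alpha:\alpha(x)\in\ZZ\}$. Let $\mathfrak v_{x,s}$ be the sum of the $\mathfrak g_\alpha$, $\alpha\in\Phi\cup\{0\}$, with $\alpha(x)+s\in\ZZ$. Then $G_{x,0}/G_{x,0+}=\sG_x(k)$, and the characters of $G_{x,s}/G_{x,s+}$ are equivariantly parametrized by
\[
\mathfrak v_{x,s}(k)=\mathfrak g(F)_{x,-s}/\mathfrak g(F)_{x,(-s)+}.
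\]
A representation of $G$ or $\widetilde G$ \emph{contains} $(x,s,X)$ if it contains the character attached to $X\in\mathfrak v_{x,s}(k)$. If it is generated by its $G_{z,r+}$-fixed vectors ($z$ varying) and $s>r$, such an $X$ is nilpotent. The proof involves only pro-$p$ subgroups, so it applies to $\widetilde G$.

For $(x',s')$ close to $(x,s)$ we have
\begin{equation}\label{eq:near}
G_{x,s+}\subset G_{x',s'+}\subset G_{x',s'}\subset G_{x,s}.
\end{equation}
Put $c(\alpha)=\alpha(x'-x)+s'-s$. The character $X=\sum X_\alpha$ of $G_{x,s}$ is trivial on $G_{x',s'+}$ if and only if $c(\alpha)\geq0$ whenever $X_\alpha\neq0$. Its restriction to $G_{x',s'}$ is then $\sum_{c(\alpha)=0}X_\alpha$.

\subsection{Gradings}\label{sub:gradings}
Let $\Psi$ be a simply laced root system, with Weyl group $W_\Psi$. A \emph{Levi subsystem} is the intersection of $\Psi$ with a subspace. A \emph{grading} is a homomorphism $\epsilon:\ZZ\Psi\to\ZZ/2$. It divides the roots into even and odd ones, and $W_\epsilon$ denotes the group generated by the reflections in the even roots. An \emph{odd frame} is a set of $\rk\Psi$ orthogonal odd roots, and $\epsilon$ is \emph{split} if it has an odd frame.

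Gradings correspond to inner involutions. The following facts are part of the theory of Cayley transforms (\cite{Knapp}, Chapter VI).
\begin{itemize}[leftmargin=*]
\item There are at most $|\Psi^+|+\rk\Psi$ odd roots, with equality if and only if $\epsilon$ is split.
\item Split gradings exist if and only if $-1\in W_\Psi$. They are then the $W_\Psi$-conjugates of the height modulo $2$.
\item If $\epsilon$ is split and $\alpha$ is odd, the restriction of $\epsilon$ to $\Psi\cap\alpha^\perp$ is split.
\end{itemize}
Let $d(\Psi)$ be the number of split gradings. It is multiplicative, and $d(\emptyset)=1$. The irreducible systems with $-1\in W_\Psi$ are listed below. The last two columns are explained in Section~\ref{sub:upper}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\Psi&\text{even roots}&d(\Psi)&\OO_\Psi&c_i\\\hline
A_1&\emptyset&1&A_1&1\\
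D_{2j}&D_j\times D_j&\frac12\binom{2j}{j}&(3,2^{2j-2},1)&2,4,\ldots,2j-2,j\ \text{(each twice)}\\
E_7&A_7&36&4A_1&2,3,4,5,6,7,8\\
E_8&D_8&135&4A_1&2,4,6,8,8,10,12,14
\end{array}
\end{equation}

If $w\in W$ and $w^2=1$, then $\Phi_w=\{\alpha:w\alpha=-\alpha\}$ is a Levi subsystem and $w$ is the element $-1$ of its Weyl group. In types $A_{n-1},D_n,E_6,E_7,E_8$, the system $\Phi_{w_0}$ has type $jA_1,D_{2j},D_4,E_7,E_8$ respectively. Hence
\begin{equation}\label{eq:mG}
m(G)=d(\Phi_{w_0}).
\end{equation}

\begin{lemma}\label{lem:height}
Let $\alpha\in\Psi$ be simple and $\beta\in\Psi\cap\alpha^\perp$. The heights of $\beta$ in $\Psi$ and in $\Psi\cap\alpha^\perp$ have the same parity.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:height}]
The height is $\frac12\sum_{\gamma>0}(\gamma,\beta)$. Pairing $\gamma$ with $s_\alpha\gamma$, we see that the difference of the heights is $\sum(\gamma,\beta)$, taken over $\gamma>0$ with $(\gamma,\alpha)=1$. On the roots with $(\gamma,\alpha)=1$, the map $\gamma\mapsto\alpha-\gamma$ changes the signs of both $\gamma$ and $(\gamma,\beta)$. So the difference has the parity of the number of roots with $(\gamma,\alpha)=(\gamma,\beta)=1$. On these roots $\gamma\mapsto\alpha+\beta-\gamma$ is an involution without fixed points.
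\end{proof}

\subsection{Hecke modules}\label{sub:hecke}
Let $\HH$ be the Hecke algebra of a finite or affine Weyl group, with basis $h_w$ and relations $(h_s-q)(h_s+1)=0$. Let $\YY$ be a transitive set for this group. Assume that each $y\in\YY$ assigns a parity to the (affine) roots, equivariantly. Let $\ell_0(w,y)$ be the number of roots $a>0$ with $wa<0$ which are even for $y$.

Consider an $\HH$-module with a symmetric bilinear form for which the $h_s$ are self-adjoint. We call a family $(p_y)_{y\in\YY}$ in it \emph{standard} if
\begin{equation}\label{eq:standard}
\langle h_wp_y,p_z\rangle=q^{\ell_0(w,y)}\delta_{wy,z}.
\end{equation}
If the form is nondegenerate on $\sum\HH p_y$, this module is the quotient of the free module on $\YY$ by the radical of the form \eqref{eq:standard}. Hence \emph{any two standard families with this nondegeneracy property generate isomorphic modules.}

\subsection{Exceptional representations}
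Let $\widetilde\alpha^\vee(t)\in\widetilde T$ be Steinberg's lift of $\alpha^\vee(t)$. Let $\tau$ be an irreducible genuine representation of $\widetilde T$ on which $\widetilde\alpha^\vee(t^2)$ acts by $|t|$, for every simple $\alpha$. The normalized principal series induced from $\tau$ has a unique irreducible quotient $\theta$, and these quotients are the exceptional representations. The Jacquet module $\theta_N$ is irreducible, equal to $w_0\tau$ after normalization \cite{KP,LS,Gao}. For $\SL_2$ one obtains the even Weil representations.

An element $y\in P/2P$ gives the affine root $\alpha+l$ the parity $y(\alpha+l)=(\alpha,y)+l$. The affine Weyl group $W\ltimes\Lambda$ acts on $P/2P$ compatibly with this. Each simple affine root $a$ determines a group $\SL_2(k)$, which acts on the vectors fixed by the pro-$p$ radical of the corresponding parahoric subgroup. The first three parts of the next lemma are known; see \cite{KOW}, Sections 2 and 3.

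\begin{lemma}\label{lem:theta}
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item $\theta^{I^+}=\bigoplus_{y\in\YY}\CC v_y$, where $\YY$ is a $\Lambda$-orbit in $P/2P$. The $v_y$ are eigenvectors of $\widetilde T(\oo)$ with distinct characters, and the coroot of $a$ acts on $v_y$ by $\zeta^{y(a)}$.
\item If $a$ is simple and even for $y$, then $v_y$ is fixed by the corresponding $\SL_2(k)$.
\item If $x$ is a vertex of the base alcove, every irreducible $\widetilde G_{x,0}$-submodule of $\theta^{G_{x,0+}}$ has a nonzero $I^+$-fixed vector.
\item Regard $\theta\otimes\theta^\vee$ as a space of finite rank operators, with the trace form. The projections $p_y=v_y\otimes v_y^\vee$ form a standard family in $(\theta\otimes\theta^\vee)^I$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Let $e$ be the projection onto $\theta^{I^+}$. The operators $e\dot we$ are invertible on $\theta^{I^+}$. So by the argument of Borel and Casselman, $\theta^{I^+}\to\theta_{N'}$ is bijective for every Borel subgroup $TN'$. The commutator of $\lambda(\varpi)$ and $\alpha^\vee(u)$, $u\in\oo^*$, is $\zeta(u)^{(\alpha,\lambda)}$, and $\widetilde T(\oo)$ together with the center of $\widetilde T$ generates a maximal abelian subgroup. Hence $\theta_N$ is the sum of one $\Lambda$-orbit of characters of $\widetilde T(\oo)$, each occurring once. The coroot of $\alpha+l$ is $u\mapsto\zeta(u)^l\widetilde\alpha^\vee(u)$. This gives (a).

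For (b), choose $N'$ so that the gradient $\alpha$ of $a$ is simple. Then $\theta^{I^+}$ injects into the Jacquet module for the corresponding Levi subgroup of semisimple rank one. The exponent of $\theta$ shows that the constituents of this module under $\widetilde{\SL}_2$ are even Weil representations. In such a representation, the vectors fixed by the pro-$p$ radical of a maximal compact subgroup form a space of dimension $1$ or $(q+1)/2$. So $v_y$ generates a quotient of the trivial principal series of $\SL_2(k)$ which does not contain the Steinberg representation.

Part (c) follows from Mackey's formula, because $\theta$ is a quotient of $\ind_{I^+}^{\widetilde G}1$ and the image of $G_{x,0}\cap wI^+w^{-1}$ in $\sG_x(k)$ is a maximal unipotent subgroup.

Finally, $\langle h_wp_y,p_z\rangle=q^{\ell(w)}\operatorname{tr}(e\dot we\,p_y\,e\dot w^{-1}e\,p_z)$, and $e\dot we$ is multiplicative along reduced words. Let $s$ be a simple reflection. By (b), $e\dot s^{-1}e\dot se$ acts on $v_y$ by $1$ if $s$ is even. By the Bruhat decomposition in $\SL_2(k)$, it acts by $q^{-1}$ if $s$ is odd. Thus $e\dot se\,p_y\,e\dot s^{-1}e$ is $p_{sy}$ or $q^{-1}p_{sy}$ respectively, which gives (d).
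\end{proof}

By \cite{KOW} (Theorem 1.1), the orbits in the local character expansion \cite{Li} of $\theta$ lie in the closure of one geometric orbit, the orbit attached by truncated induction to the integral roots of $\rho/2$. According to \cite{Tsai} (Table 1), this orbit has partition $(2^j)$ or $(2^j,1)$ in type $A$, and $(3,2^{2j-2},1)$ or $(3,2^{2j-2},1^3)$ in type $D$. In types $E_6,E_7,E_8$ it is $3A_1,4A_1,4A_1$. In all cases its elements satisfy $(\ad X)^4=0$. By a theorem of Panyushev \cite{Pan}, a complex nilpotent orbit satisfies this condition if and only if it has a dense orbit of a Borel subgroup.

\section{The filtration by depth}\label{sec:depth}

Theorem~\ref{thm:depth} will follow from two lemmas.

\begin{lemma}\label{lem:types}
If $\theta$ contains $(x,s,X)$, then $(\ad X)^4=0$.
\end{lemma}

\begin{lemma}\label{lem:nullcone}
Let $X,X'\in\mathfrak v_{x,s}(k)$ satisfy $(\ad X)^4=(\ad X')^4=0$, and assume that $X+X'$ is nilpotent. After conjugating the pair by $\sG_x(k)$, there is $\lambda\in\Lambda$ with respect to which $X$ and $X'$ have only positive weights.
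\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $V=\theta\otimes\theta'$ and $V_{x,s}=\theta^{G_{x,s+}}\otimes\theta'^{\,G_{x,s+}}$. Let $U$ be the quotient of $V$ by the summand of depth $>r$ and by the translates of all the $V_{x,r}$. Suppose $U\neq0$. Let $s$ be the infimum of the numbers for which some $V_{x,s}$ has nonzero image in $U$. We may keep $x$ in the closed base alcove, so by compactness and \eqref{eq:near} the infimum is attained. In particular $s>r$.

Choose eigenvectors $v,v'$ of $G_{x,s}$, with characters $X,X'$, such that $v\otimes v'$ has nonzero image in $U$. Then $U$ contains $(x,s,X+X')$, so $X+X'$ is nilpotent. By the two lemmas we may assume that $X$ and $X'$ have positive weights for $\lambda$. Put $x'=x+\delta\lambda$ with $\delta>0$ small. By Section~\ref{sub:reps}, both $v$ and $v'$ are fixed by $G_{x',s}$. This group equals $G_{x',s'+}$ for some $s'<s$, which contradicts the choice of $s$. Hence $U=0$.

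The spaces $V_{x,r}$ are finite dimensional and fall into finitely many $G$-orbits, so the summand is finitely generated. Since the category of smooth representations is noetherian, the summand has a resolution by finitely generated projectives. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Call $(x,s)$ bad if $\theta$ contains some $(x,s,X)$ with $(\ad X)^4\neq0$. Again $x$ may be kept in the closed base alcove. For large $s$, the local character expansion expresses the multiplicity of $X$ as a combination of the nilpotent orbital integrals of the coset $X$. If $X$ occurs, this coset contains an element with $\ad^4=0$, and then $(\ad X)^4=0$. So $s$ is bounded on the bad set.

The bad set is closed in the region $s>0$. Indeed, let $(x',s')$ be bad and close to $(x,s)$, with character $X'$. By \eqref{eq:near}, $X'$ extends to a character $X$ of $G_{x,s}/G_{x,s+}$ which occurs in $\theta$. By Section~\ref{sub:reps}, $X'$ is a limit of multiples of $T$-conjugates of $X$. Hence $(\ad X)^4\neq0$.

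If the bad set is not empty, we can therefore choose a bad $(x,s,X)$ with $s$ maximal. Since $\theta$ has depth zero, $X$ is nilpotent. The graded Jacobson--Morozov theorem (\cite{DeB1}, Section 4.2) gives a cocharacter $\lambda$ of $\sG_x$, defined over $k$, under which $X$ has weight $2$. We may assume $\lambda\in\Lambda$. Then $\theta$ contains $(x-\delta\lambda,s+2\delta,X)$ for small $\delta>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nullcone}]
We first work over $\CC$, and show that $0$ lies in the closure of the $G(\CC)$-orbit of $(X,X')$. The hypotheses on $X$, $X'$ and $Z=X+X'$ are closed conditions on $\mathfrak g\oplus\mathfrak g$. So we may assume that the orbit is closed, and must prove $X=X'=0$. By \cite{Richardson} the Lie algebra $\mathfrak a$ generated by $X,X'$ is then reductive. It is semisimple, because the generators are nilpotent. Let $\OO_X,\OO_{X'},\OO_Z$ be the adjoint orbits in $\mathfrak a$, and
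\[
\Omega=\{(X_1,X_2)\in\OO_X\times\OO_{X'}:X_1+X_2\in\OO_Z\}.
\]
The centralizer of the pair in $\mathfrak a$ is zero, so $[\mathfrak a,X]+[\mathfrak a,X']=\mathfrak a$. Thus addition is a submersion at $(X,X')$, and $\Omega$ is smooth there, of dimension
\[
\dim\OO_X+\dim\OO_{X'}+\dim\OO_Z-\dim\mathfrak a.
\]
By Panyushev's theorem the first two terms are each at most $\frac12(\dim\mathfrak a+\rk\mathfrak a)$. The third is at most $\dim\mathfrak a-\rk\mathfrak a$. So the dimension is at most $\dim\mathfrak a$, and the orbit of $(X,X')$ under the adjoint group of $\mathfrak a$ is open in $\Omega$. All three orbits are nilpotent, so scaling preserves $\Omega$, and hence preserves this open orbit. As the $G(\CC)$-orbit is closed, $X=X'=0$.

By the Hilbert--Mumford criterion, the original pair generates the Lie algebra of a unipotent group. This group is normalized by $t=\exp(2\pi ix)$. By the Borel--Tits theorem, it lies in the unipotent radical of a parabolic subgroup containing $t$. This parabolic subgroup is defined by a cocharacter which commutes with $t$, that is, by a cocharacter of $\sG_x$. This proves the lemma over $\CC$.

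There are finitely many pairs $(\sG_x,\mathfrak v_{x,s})$, and finitely many sets $\{\alpha:(\alpha,\lambda)>0\}$. So the assertion is a first order statement, and holds over $\bar k$ for large $p$. By \cite{Kempf} the destabilizing cocharacter can be chosen over $k$, and it is then conjugate under $\sG_x(k)$ to a cocharacter of $T$.
\end{proof}

\section{Endomorphisms of semisimple characters}\label{sec:finite}

In this section $\sG$ is a split connected reductive group over $k$, with connected center and simply connected derived group. Its root system $\Phi$ is simply laced, possibly reducible, and $p$ is large in terms of $\Phi$. Fix a Borel subgroup $\sB=\sT\sN$. We use the same letters for the groups of $k$-points, and $\HH$ is the Hecke algebra of $W$.

\subsection{The statement}\label{sub:statement}
We consider characters $\chi$ of $\sT$ such that $\chi\circ\alpha^\vee=\zeta^{\epsilon(\alpha)}$ for a grading $\epsilon$ of $\Phi$. The stabilizer $W_\chi$ equals $W_\epsilon$, because the center is connected. For $w\in W_\chi$, let $\chi_w$ be the corresponding character of the torus of type $w$, and $R_w(\chi_w)$ its Deligne--Lusztig character. The semisimple character
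\[
R_\chi=|W_\chi|^{-1}\sum_{w\in W_\chi}R_w(\chi_w)
\]
is irreducible (\cite{DL}, 5.13 and 10.7). By the Mackey formula, its Harish-Chandra restriction to a Levi subgroup is the sum of the semisimple characters attached to the orbits in $W\chi$. Hence $R_\chi^{\sN}=\bigoplus_{y\in W\chi}\CC v_y$, and
\begin{equation}\label{eq:even}
\text{$v_y$ is fixed by the $\SL_2(k)$ of each simple root which is even for $y$.}
\end{equation}
Conversely, $R_\chi$ is the only constituent of $\Ind_{\sB}^{\sG}\chi$ whose $\sB$-eigenvectors all have this property. Indeed, the endomorphism algebra is the Hecke algebra of $W_\chi$ \cite{HK}. Its generators are conjugates of the operators attached to even simple roots, so \eqref{eq:even} singles out the index character.

Let $p_y$ be the orthogonal projection onto $\CC v_y$. The proof of Lemma~\ref{lem:theta}(d) shows that $(p_y)$ is a standard family in $\End_{\sB}(R_\chi)$. For a Levi subsystem $\Psi\subset\Phi$, let $n_\chi(\Psi)$ be the number of $W_\Psi$-orbits of elements $y\in W\chi$ whose grading is split on $\Psi$. Put
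\[
D(\chi)=\sum_\Psi d(\Psi)\,n_\chi(\Psi).
\]

\begin{proposition}\label{prop:finite}
If $\chi'\notin W\chi$ then $\Hom_{\sB}(R_{\chi'},R_\chi)=0$. The $\HH$-module $\End_{\sB}(R_\chi)$ has dimension $D(\chi)$ and is generated by the $p_y$.
\end{proposition}

We compare $\End_{\sB}(R_\chi)$ with a Lusztig--Vogan module. Choose $\sigma\in\sT$ with $\alpha(\sigma)=(-1)^{\epsilon(\alpha)}$, and let $\XX$ be its conjugacy class. Centralizers of semisimple elements in $\sG$ and in its Levi subgroups are connected. So for such elements geometric and rational conjugacy agree, and the stabilizer of $\sigma$ in $W$ is $W_\chi$. Write $W\sigma=\{\sigma_y:y\in W\chi\}$. Let $\LL$ be the space of functions on $\XX$ invariant under conjugation by $\sB$, with
\[
h_wf(x)=\sum_{g\in\sB w\sB/\sB}f(g^{-1}xg).
\]
Let $f_y$ be the characteristic function of $\XX\cap\sigma_y\sN$, and put $\MM=\sum\HH f_y$.

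\begin{lemma}\label{lem:gallery}
The family $(f_y)$ is standard for a positive multiple of the form $\sum_xf(x)f'(x)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:gallery}]
Say that a chamber $g\sB$ fixed by $x$ has type $y$ if $g^{-1}xg\in\sigma_y\sN$. Then $h_wf_y(x)$ counts the fixed chambers of type $y$ in position $w$ to $\sB$. Suppose that $x$ fixes $\sB$. For a given reduced word there is only one gallery joining two chambers, so a minimal gallery between fixed chambers is fixed.

Consider the $s$-panel of a fixed chamber of type $z$. It is a projective line, on which $x$ acts with square $1$. If $s$ is even for $z$, all $q$ other chambers are fixed and have type $z=sz$. If $s$ is odd, exactly one other chamber is fixed, and it has type $sz$. Hence $h_wf_y$ equals $q^{\ell_0(w,y)}\delta_{wy,z}$ on the support of $f_z$. Since $h_s$ is self-adjoint, all the $f_z$ have the same norm.
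\end{proof}

For an involution $w\in W$ (possibly trivial), let $\NN_w$ be the set of elements of $\XX$ which normalize the torus and represent $w$. Each $\sB$-orbit in $\XX$ meets $\bigcup\NN_w$ in exactly one $\sT$-orbit \cite{Springer2,HW}. Thus $\LL=\bigoplus\LL_w$, where $\LL_w$ is the space of $\sT$-invariant functions on $\NN_w$.

Let $\sT_w$ be the subtorus generated by the coroots of $\Phi_w$. Since $w$ inverts it, $\sT_w$ acts on $\NN_w$ by multiplication, and its orbits are the intersections of $\NN_w$ with the geometric $\sT$-orbits. For a split grading $\delta$ of $\Phi_w$, define a character of $\sT_w$ by
\[
\omega_\delta(\beta^\vee(u))=\zeta(u)^{\delta(\beta)+\hgt(\beta)},\qquad\beta\in\Phi_w,
\]
where the height is taken in $\Phi_w$. As $\delta$ is conjugate to the height, $\omega_\delta=\zeta\circ\lambda$ for some $\lambda\in\ZZ\Phi_w$. Put
\[
\LL_w^\delta=\{f\in\LL_w:f(tn)=\omega_\delta(t)f(n)\text{ for }t\in\sT_w\},\qquad
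\LL^{\mathrm{sp}}=\bigoplus_{w,\delta}\LL_w^\delta.
\]

\begin{lemma}\label{lem:upper}
$\Hom_{\sB}(R_{\chi'},R_\chi)=0$ if $\chi'\notin W\chi$, and $\dim\End_{\sB}(R_\chi)\leq D(\chi)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\LL^{\mathrm{sp}}\subset\MM$ and $\dim\LL^{\mathrm{sp}}\geq D(\chi)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The module $\MM$ is spanned by real functions and $\sum\HH p_y$ by Hermitian operators, so the forms on them are nondegenerate. By Section~\ref{sub:hecke} the two modules are isomorphic. Therefore
\[
D(\chi)\leq\dim\LL^{\mathrm{sp}}\leq\dim\MM=\dim\textstyle\sum\HH p_y\leq\dim\End_{\sB}(R_\chi)\leq D(\chi).\qedhere
\]
\end{proof}
The same inequalities show that
\begin{equation}\label{eq:Msp}
\MM=\LL^{\mathrm{sp}}.
\end{equation}

\begin{example}
Take $E_8$ and a split grading. The ten classes of elements with $w^2=1$ have sizes $1,120,3780,37800,113400,3150,37800,3780,120,1$. The corresponding numbers $d(\Phi_w)n_\chi(\Phi_w)$ are $135,36,10,3,1,9,3,10,36,135$. Hence $\dim\End_{\sB}(R_\chi)=453060$. This is the size of the largest block of the split real group of type $E_8$ \cite{Vogan}.
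\end{example}

\subsection{The upper bound}\label{sub:upper}
Let $\Psi$ be a simply laced root system. We normalize the Springer correspondence so that $\sgn$ corresponds to the zero orbit. For a grading $\delta$, let $\Pi_\delta$ be the product of the positive even roots. This polynomial generates the truncated induction of $\sgn$ from $W_\delta$ to $W_\Psi$. That representation corresponds to an orbit $\OO_\delta$ whose dimension is the number of odd roots. We use the following result of Lusztig (\cite{Lusztig}, Section 10; see also \cite{AA}): if an irreducible representation $\mathcal E$ of $W_\Psi$ has a nonzero $W_\delta$-fixed vector, then the orbit attached to $\mathcal E\otimes\sgn$ is $\OO_\delta$ or has smaller dimension.

For split $\delta$, the orbit $\OO_\delta$ is the orbit $\OO_\Psi$ of \eqref{eq:table} (\cite{Tsai}, Table 1). It has dimension $|\Psi^+|+\rk\Psi$. Its centralizer in the adjoint group is connected, so it carries a single Springer representation, which we denote $\mathcal E_\Psi\otimes\sgn$. It follows that
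\begin{equation}\label{eq:line}
\mathcal E_\Psi^{W_\delta}=\CC\,\Pi_\delta\otimes\sgn\ \text{ if $\delta$ is split},\qquad \mathcal E_\Psi^{W_\delta}=0\ \text{ otherwise.}
\end{equation}

Let $Q_w$ be the Green functions of the split group of type $\Psi$, and $\sN_\Psi$ a maximal unipotent subgroup of it. For class functions $\phi,\phi'$ on $W_\Psi$ put $Q_\phi=|W_\Psi|^{-1}\sum\phi(w)Q_w$ and
\[
\mathcal I_\Psi(\phi,\phi')=|\sN_\Psi|^{-1}\sum_{u\in\sN_\Psi}Q_\phi(u)\overline{Q_{\phi'}(u)}.
\]
Define sesquilinear forms $\mathcal J_\Psi$ recursively by $\mathcal I_\Psi(\phi,\phi')=\sum\mathcal J_{\Psi'}(\phi,\phi')$. Here $\Psi'$ runs over all Levi subsystems of $\Psi$, and the functions are restricted to $W_{\Psi'}$.

\begin{claim}\label{claim:J}
Let $\mathcal E,\mathcal E'$ be irreducible representations of $W_\Psi$, each with a nonzero vector fixed by some $W_\delta$. Then $\mathcal J_\Psi(\mathcal E,\mathcal E')=0$ unless $-1\in W_\Psi$ and $\mathcal E=\mathcal E'=\mathcal E_\Psi$. In that case
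\[
0\leq\mathcal J_\Psi(\mathcal E_\Psi,\mathcal E_\Psi)\leq d(\Psi)(q-1)^{\rk\Psi}.
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For $t\in\sT$ put $\Phi^t=\{\alpha:\alpha(t)=1\}$. By the character formula (\cite{DL}, 4.2), if $u$ is unipotent and commutes with $t$, then $R_\chi(tu)=Q_{\phi_t}(u)$, where
\[
\phi_t(w)=\sum_{y\in W\chi,\ wy=y}y_w(t),\qquad w\in W_{\Phi^t}.
\]
Write $y$ as the product of a character of $\sG$ and $\zeta\circ\mu$, with $\mu$ an algebraic character of the torus. Up to the first factor, $y_w$ is given by $(q\,w\mu-\mu)/2$. Hence
\[
y_w(t)=y(t)\kappa_{y,t}(w),\qquad\kappa_{y,t}(w)=\tfrac{\mu-w\mu}{2}(t)=\pm1.
\]
Here $\kappa_{y,t}$ is a character of $W_y\cap W_{\Phi^t}$, trivial on the reflections in even roots. For $\Psi\subset\Phi^t$, the restriction of $\phi_t$ to $W_\Psi$ is therefore
\begin{equation}\label{eq:phi}
\sum_{y\in W_\Psi\backslash W\chi}y(t)\Ind_{W_y\cap W_\Psi}^{W_\Psi}\kappa_{y,t}.
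\end{equation}
Let $a_\Psi(t)$ be the coefficient of $\mathcal E_\Psi$ in \eqref{eq:phi}, and define $\phi'_t$ and $a'_\Psi(t)$ using $\chi'$. The average of a class function over $t\sN$ equals its average over $t\sN_{\Phi^t}$. So Claim~\ref{claim:J} gives
\begin{equation}\label{eq:sum}
\begin{split}
\dim\Hom_{\sB}(R_{\chi'},R_\chi)&=|\sT|^{-1}\sum_t\mathcal I_{\Phi^t}(\phi_t,\phi_t')\\
&=|\sT|^{-1}\sum_{t,\Psi}\mathcal J_\Psi(\mathcal E_\Psi,\mathcal E_\Psi)\,a_\Psi(t)\overline{a'_\Psi(t)},
\end{split}
\end{equation}
where $\Psi$ runs over the Levi subsystems of $\Phi^t$ with $-1\in W_\Psi$.

We show that if $a_\Psi(t)\neq0$, then $\Psi$ is a Levi subsystem of $\Phi$. By \eqref{eq:line} there is $y\in W\chi$ whose grading $\delta$ on $\Psi$ is split, and such that $W_y\cap W_\Psi$ acts on $\Pi_\delta\otimes\sgn$ by $\kappa_{y,t}$. Choose an odd frame $\{\beta_i\}$ in $\Psi$. Let $\gamma\in\Phi$ lie in the span of $\Psi$, $\gamma\neq\pm\beta_i$. Since $(\gamma,\gamma)=2$, after reordering and changing signs we have $\gamma=\frac12(\beta_1+\cdots+\beta_4)$. Put $w=s_{\beta_1}\cdots s_{\beta_4}$. The $\beta_i$ are odd, so $\frac12(\mu-w\mu)\in\gamma+\ZZ\Psi$. Thus $w\in W_y$ and $\kappa_{y,t}(w)=\gamma(t)$.

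On the other hand, $w$ acts on $\Pi_\delta\otimes\sgn$ by $(-1)^b$, where $b$ is the number of positive even roots of $\Psi$ in the span of $\beta_1,\ldots,\beta_4$. Besides the $\pm\beta_i$, the system $\Psi$ contains either none or all of the sixteen vectors $\frac12(\pm\beta_1\pm\cdots\pm\beta_4)$, and $s_{\beta_1}$ changes their parity. So $b$ is $0$ or $4$, and $\gamma(t)=1$. As $\Psi$ is a Levi subsystem of $\Phi^t$, we get $\gamma\in\Psi$.

In \eqref{eq:sum} we may therefore let $\Psi$ be the root system of a Levi subgroup, and $t$ run over its center $\mathsf Z$. This is a split torus of order $|\sT|(q-1)^{-\rk\Psi}$. Now $W_y\cap W_\Psi$ is generated by even reflections. So $a_\Psi(t)=\sum y(t)$, where $y$ runs over the $n_\chi(\Psi)$ orbits which are split on $\Psi$.

It remains to check that two characters $y,y'$ which are split on $\Psi$ and agree on $\mathsf Z$ are conjugate under $W_\Psi$. We may assume that their gradings on $\Psi$ agree. Then $y'/y$ is trivial on $\mathsf Z$ and on the coroots of $\Psi$. So it equals $\zeta\circ(2\lambda)$ for some $\lambda$ in the weight lattice of $\Psi$. For an odd frame we have $2\lambda=\sum(\lambda,\beta_i)\beta_i$, and $s_{\beta_i}$ multiplies $y$ by $\zeta\circ\beta_i$. Hence the product of the $s_{\beta_i}$ with $(\lambda,\beta_i)$ odd carries $y$ to $y'$.

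It follows that $\sum_{t\in\mathsf Z}a_\Psi(t)\overline{a'_\Psi(t)}$ is $|\mathsf Z|\,n_\chi(\Psi)$ if $\chi'\in W\chi$, and is zero otherwise. Now apply the inequality of Claim~\ref{claim:J}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:J}]
In this proof $\mathfrak g\supset\mathfrak b=\mathfrak t\oplus\mathfrak n$ and $G\supset B\supset T$ refer to the adjoint group of type $\Psi$. Put $r=\rk\Psi$ and $\nu=|\Psi^+|$, and fix a nontrivial additive character $\psi$ of $k$.

\emph{Step 1: Fourier transform.} Transport the Green functions to the nilpotent cone, and put
\[
\xi_{\mathcal E}(Y)=q^{-\nu}\sum_{X}Q_{\mathcal E\otimes\sgn}(X)\psi(\langle X,Y\rangle).
\]
Deligne--Lusztig induction from tori commutes with the Fourier transform \cite{Springer1,Letellier}. This gives $\xi_{\mathcal E}(H+U)=Q_{\mathcal E}(U)$ for $H\in\mathfrak t(k)$ and nilpotent $U$ commuting with $H$, where the Green function is that of the Levi subsystem $\Psi^H=\{\alpha:\alpha(H)=0\}$. So the average of $\xi_{\mathcal E}\xi_{\mathcal E'}$ over $H+\mathfrak n(k)$ is $\mathcal I_{\Psi^H}(\mathcal E,\mathcal E')$.

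Let $Z\in\mathfrak t(k)$ be regular and outside the span of every proper Levi subsystem $\Psi'$. Then $\psi(\langle Z,H\rangle)$ sums to zero over $\{H:\Psi^H\supset\Psi'\}$. Hence
\begin{equation}\label{eq:count}
\begin{split}
\mathcal J_\Psi(\mathcal E,\mathcal E')&=q^{-\nu}\sum_{Y\in\mathfrak b(k)}\psi(-\langle Z,Y\rangle)\,\xi_{\mathcal E}(Y)\xi_{\mathcal E'}(Y)\\
&=q^{r-\nu}\sum_{X+X'=Z}Q_{\mathcal E\otimes\sgn}(X)\,Q_{\mathcal E'\otimes\sgn}(X').
\end{split}
\end{equation}
In the last equality we used that $Z+\mathfrak n$ is a free orbit of the unipotent radical of $B$.

The torus acts on the nilpotent pairs with sum $Z$ with finite stabilizers. Otherwise $X$ and $X'$, and with them $Z$, would lie in the derived algebra of a proper Levi subalgebra. Since $p$ is large, we can choose $Z$ so that, for any two nilpotent orbits, the fiber of the addition map $\OO_1\times\OO_2\to\mathfrak g$ over $Z$ has the same dimension and number of geometric components as the general fiber over $\CC$. If this fiber is not empty, $\dim\OO_1+\dim\OO_2\geq\dim\mathfrak g+r=2(\nu+r)$.

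The function $Q_{\mathcal E\otimes\sgn}$ is supported on the closure of the orbit attached to $\mathcal E\otimes\sgn$. By Lusztig's result, this orbit has dimension less than $\nu+r$ unless $\mathcal E=\mathcal E_\Psi$. This proves the vanishing. On $\OO=\OO_\Psi$, the function $Q_{\mathcal E_\Psi\otimes\sgn}$ equals $q^{(\nu-r)/2}$. So $\mathcal J_\Psi(\mathcal E_\Psi,\mathcal E_\Psi)$ is the number of pairs in $\OO(k)^2$ with sum $Z$. Each geometric $T$-orbit of such pairs has $0$ or $(q-1)^r$ rational points. It remains to show, over $\CC$, that there are at most $d(\Psi)$ orbits for general $Z$.

\emph{Step 2: the number of orbits.} All $G$-orbits in $\overline\OO\times\overline\OO$ lying over the closed orbit of $Z$ have the same dimension, so they are closed. Hence the number $D$ of $T$-orbits is at most the generic rank of $\mathcal R=\CC[\overline\OO\times\overline\OO]^G$ over $\CC[\mathfrak g]^G$. By Panyushev's theorem $\OO$ has a dense $B$-orbit $\OO^\circ$, so $\CC[\overline\OO]$ is multiplicity free. Its constituents are self-dual, as $-1\in W_\Psi$. So $\mathcal R$ has a homogeneous basis indexed by the highest weights $\lambda$ of $\CC[\overline\OO]$, which lie in $\ZZ\Psi$.

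To find the degrees, let $\mathcal K$ be Kostant's cascade of orthogonal roots and $h=\sum_{\beta\in\mathcal K}\beta^\vee$. The functional $\sum_{\beta\in\mathcal K}e_{-\beta}$ lies in the open coadjoint orbit in $\mathfrak b^*$ \cite{Joseph,Kostant}. Since $\dim\OO=\dim B$, the action on $\OO^\circ$ is locally free. So the moment map $\OO^\circ\to\mathfrak b^*$ is a finite covering of that open orbit. The transformations $t^2\Ad h(t)$ fix the functional, hence they fix a point of $\OO^\circ$ above it. A highest weight vector does not vanish at this point, so its degree is $\frac12(\lambda,h)$. The corresponding element of $\mathcal R$ has degree $(\lambda,h)$.

The coefficients $c_i$ of $h$ in the simple coroots are listed in \eqref{eq:table}, and their product is $|W_\delta|$ for split $\delta$. Let $f$ be the index of $\ZZ\Psi$ in the weight lattice. In degrees at most $l$, the dimension of $\mathcal R$ is asymptotically at most $l^r/(r!\,f\,|W_\delta|)$, while that of $\CC[\mathfrak g]^G$ is asymptotic to $l^r/(r!\,|W_\Psi|)$. Therefore $D\leq|W_\Psi|/(f\,|W_\delta|)$. By \eqref{eq:table} the right-hand side is $d(\Psi)$.
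\end{proof}

\subsection{The lower bound}\label{sub:lower}
We record the action of $h_\alpha=h_{s_\alpha}$ on $\LL$, for a simple root $\alpha$. These are the formulas of \cite{LV} (Lemma 3.5), written for functions.

Suppose first that $w'=s_\alpha ws_\alpha$ has length $\ell(w)-2$. For $n\in\NN_{w'}$, the centralizer of $n$ in $\sN$ is transitive on the $q$ chambers $s_\alpha$-adjacent to $\sB$. So $h_\alpha$ maps the characteristic function of the orbit of $n$ to that of the orbit of $\dot s_\alpha n\dot s_\alpha^{-1}$. Since $s_\alpha$ maps $\Phi_{w'}^+$ onto $\Phi_w^+$,
\begin{equation}\label{eq:complex}
h_\alpha\LL_{w'}^{s_\alpha\delta}=\LL_w^\delta.
\end{equation}

Now suppose $w\alpha=-\alpha$. An element $n\in\NN_w$ acts on the $\SL_2$ of $\alpha$ as conjugation by a matrix $\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$. Put $\eta_\alpha(n)=\zeta(b)$. Then $\eta_\alpha$ is $\sT$-invariant and $\eta_\alpha(tn)=\zeta(\alpha(t))\eta_\alpha(n)$. For $f\in\LL_w^\delta$ put $f_\pm=\frac12(1\pm\eta_\alpha)f$.

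\begin{claim}\label{claim:real}
If $\delta(\alpha)=0$, then $h_\alpha f=-f$. If $\delta(\alpha)=1$, then $\eta_\alpha\LL_w^\delta=\LL_w^{s_\alpha\delta}$, $h_\alpha f_-=qf_-$, and $f_+\in\HH f'$ for some $f'\in\LL^{\mathrm{sp}}\cap\LL_{s_\alpha w}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:real}]
We have $(h_\alpha+1)f(n)=\sum f(gng^{-1})$, where $g\in\SL_2(k)$ runs over representatives for the bottom rows $(u:v)\in\mathbb P^1(k)$. If $v^2-bu^2\neq0$, then $gng^{-1}$ is conjugate under $\sN$ to $\alpha^\vee(v^2-bu^2)^{-1}n$. At the remaining $1+\eta_\alpha(n)$ points, it is conjugate under $\sN$ to an element of $\NN_{s_\alpha w}$.

If $\delta(\alpha)=0$ then $\omega_\delta\circ\alpha^\vee=\zeta$, and $\sum\zeta(v^2-bu^2)=0$. So $(h_\alpha+1)f=0$.

If $\delta(\alpha)=1$ then $\omega_\delta\circ\alpha^\vee=1$. The first assertion follows from $\delta(s_\alpha\beta)=\delta(\beta)+(\alpha,\beta)$. The description above gives $(h_\alpha+1)f_-=(q+1)f_-$ and
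\[
(h_\alpha+1)f_+=(q-1)(f_++f'),\qquad f'\in\LL_{s_\alpha w}.
\]
Applying $h_\alpha+1$ again, we get $(h_\alpha+1)f'=2(f_++f')$. Hence $f_+\in\HH f'$. Finally $\Phi_{s_\alpha w}=\Phi_w\cap\alpha^\perp$, so $\sT_{s_\alpha w}$ commutes with our $\SL_2$, and $f'$ transforms under it by $\omega_\delta$. By Lemma~\ref{lem:height}, this is the character attached to the restriction of $\delta$, and the restriction is split.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We prove $\LL_w^\delta\subset\MM$ by induction on $\ell(w)$. The space $\LL_1$ is spanned by the $f_y$. By \eqref{eq:complex} we may assume that no simple reflection shortens $w$ by conjugation. Then $\Phi_w$ is the root system of a standard Levi subgroup $\mathsf L$ \cite{Springer2}.

Let $\alpha\in\Phi_w$ be simple and odd for $\delta$. By Claim~\ref{claim:real} and induction, $(1+\eta_\alpha)f\in\MM$ for $f\in\LL_w^\delta$. So $\LL_w^\delta\subset\MM$ implies $\LL_w^{s_\alpha\delta}\subset\MM$. Reflections in even roots fix $\delta$, and all split gradings are conjugate. It is therefore enough to treat one $\delta$.

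Assume that $\Phi_w$ has two adjacent simple roots $\alpha,\beta$. Let $\delta$ be the image of the height grading under $s_\alpha$, so that $\alpha$ is odd and $\beta$ is even. For $f\in\LL_w^\delta$, Claim~\ref{claim:real} gives $h_\alpha f=qf$ and $h_\beta f=-f$ in $\LL/\MM$. The braid relation then reads $-q^2f=qf$, so $f\in\MM$.

Otherwise $\Phi_w$ is a product of copies of $A_1$. Each $n\in\NN_w$ is semisimple, hence geometrically conjugate in $\mathsf L$ to some $\sigma_y$, hence rationally conjugate to it. So $n$ has a rational fixed point on the projective line of each factor, which means $\eta_\alpha=1$. Thus $f=f_+\in\MM$.

It remains to bound the dimension. Let $w$ be any involution, with Levi subgroup $\mathsf L$. If $y$ is split on $\Phi_w$, Cayley transforms in the groups $\SL_2(k)$ of an odd frame carry $\sigma_y$ into $\NN_w$. Different $W_{\Phi_w}$-orbits of such $y$ give elements which are not conjugate in $\mathsf L$. So $\NN_w$ has at least $n_\chi(\Phi_w)$ orbits under $\sT_w$. Conjugation by $t\in\sT$ multiplies $n$ by $t\,w(t)^{-1}$, and $\omega_\delta=\zeta\circ\lambda$ takes the value $\zeta(\lambda(t)^2)=1$ there. Hence each orbit supports a nonzero element of $\LL_w^\delta$, for each of the $d(\Phi_w)$ gradings $\delta$.
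\end{proof}

\section{Distinguished representations}\label{sec:dist}

We return to the $p$-adic group $G$. Now $\HH$ is its Iwahori--Hecke algebra, and $V=\theta\otimes\theta^\vee$.

\subsection{Generators}

\begin{proposition}\label{prop:generators}
$V^I=\sum_{y\in\YY}\HH p_y$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:generators}]
Let $x$ be a vertex of the base alcove and $\theta_x=\theta^{G_{x,0+}}$. We first show that $\End(\theta_x)^I$ lies in the span of the $G_{x,0}$-conjugates of $\End(\theta^{I^+})$.

Let $\sG_1$ be the simply connected group with the root system of $\sG_x$. The root subgroups give an action of $\sG_1(k)$ on $\theta_x$. Realize $\sG_1$ as the derived group of a split group $\sG$ with connected center. Each irreducible constituent of $\theta_x$ occurs in an irreducible representation of $\sG$, whose restriction is a sum of $\sT$-conjugates of that constituent. By Lemma~\ref{lem:theta} and the characterization \eqref{eq:even}, this representation is some $R_\chi$. For $\sB_1=\sB\cap\sG_1$ we have
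\[
\Hom_{\sB_1}(R_{\chi'},R_\chi)=\bigoplus_\eta\Hom_{\sB}(R_{\eta\chi'},R_\chi),
\]
where $\eta$ runs over the characters of $\sG/\sG_1$. By Proposition~\ref{prop:finite}, each summand lies in the span of the $\sG_1$-conjugates of $\Hom(R_{\chi'}^{\sN},R_\chi^{\sN})$. Projecting to the constituents of $\theta_x$ gives the assertion.

By Theorem~\ref{thm:depth}, the depth zero summand of $V$ is generated by the spaces $\End(\theta_x)$. A constituent of $\End(\theta_x)$ without $I$-fixed vectors generates a representation of $G$ without $I$-fixed vectors, because the image of $G_{x,0}\cap wIw^{-1}$ in $\sG_x(k)$ is a Borel subgroup. So $V^I$ lies in the subrepresentation generated by the vectors $v_y\otimes v_z^\vee$. If $y\neq z$, then $I$ acts on this vector by a character which is nontrivial on $T(\oo)$, and again the representation it generates has no $I$-fixed vectors. Only the $p_y$ remain.
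\end{proof}

The trace form is nondegenerate on $V^I$. So $V^I$ is the module determined by \eqref{eq:standard}.

\subsection{The Galois model}
Let $E/F$ be a ramified quadratic extension, with ring of integers $\oo_E$ and a uniformizer satisfying $\overline{\varpi}_E=-\varpi_E$. Choose $\mu\in P$ whose class lies in $\YY$, and put
\[
\iota(g)=\Ad(\mu(-1))\bar g,\qquad\mathfrak X=\{x\in G(E):x\iota(x)=1\}.
\]
The action $g\cdot x=gx\iota(g)^{-1}$ is transitive, by Kneser's theorem. If $\theta$ has a $G(\oo)$-fixed vector we can take $\mu=0$, and then $\mathfrak X=G(E)/G(F)$. Put $\mathbf L=C_c^\infty(\mathfrak X)^{I_E}$, with the form given by an invariant measure.

The image in $T(k)$ of an element of $\mathfrak X\cap I_E$ has the form $\lambda(-1)$, $\lambda\in\Lambda$. For $y\in\YY$, let $\mathbf f_y$ be the characteristic function of the set of such elements with $\mu+\lambda=y$ in $P/2P$. These functions are invariant under multiplication by the central subgroup $C=\{\lambda(-1):\lambda\in\Lambda\cap2P\}$. Put $\mathbf M=\sum\HH\mathbf f_y$. The next proposition contains Theorem~\ref{thm:galois}.

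\begin{proposition}\label{prop:galois}
There is an isomorphism of $\HH$-modules $V^I\to\mathbf M$ taking $p_y$ to $\mathbf f_y$. Moreover $\mathbf L=\mathbf M\oplus\mathbf M^\perp$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:galois}]
Each $x\in\mathfrak X$ gives a type preserving involution $\iota_x=\Ad(x)\circ\iota$ of the building of $G(E)$. It fixes the base alcove if and only if $x\in I_E$. In this case $x$ is in the $I_E^+$-orbit of $\lambda(-1)$, since $p$ is odd. The involution $\iota_{\lambda(-1)}$ acts on the root group over $k$ attached to an affine root $a$ by $(-1)^{y(a)}$, where $y=\mu+\lambda$. So the proof of Lemma~\ref{lem:gallery} applies with alcoves in place of chambers, and $(\mathbf f_y)$ is standard for a suitable measure. The first assertion now follows from Section~\ref{sub:hecke} and Proposition~\ref{prop:generators}.

Let $J\supset I_E$ be the stabilizer of a vertex, with Weyl group $W_J$ and Hecke algebra $\HH_J$. Let $w$ be minimal in $W_Jw$, and suppose $h_w\mathbf f_y(x)\neq0$ for some $x\in\mathfrak X\cap J$. Then $\iota_x$ fixes the vertex and an alcove in position $w$. It therefore fixes the projection of this alcove to the vertex, which is the base alcove. So the restriction of $h_w\mathbf f_y$ to $\mathfrak X\cap J$ is a multiple of $\mathbf f_{wy}$. Restriction commutes with $\HH_J$, whence
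\begin{equation}\label{eq:restrict}
\mathbf M|_{\mathfrak X\cap J}=\textstyle\sum_y\HH_J\mathbf f_y\subset\mathbf M.
\end{equation}
Let $\mathbf L_J$ be the finite dimensional space of functions in $\mathbf L$ supported on $\mathfrak X\cap J$. By \eqref{eq:restrict}, $\mathbf L_J\subset\mathbf M\oplus\mathbf M^\perp$.

It remains to see that the $\mathbf L_J$ generate $\mathbf L$. An $I_E$-orbit lies in $I_EwI_E$ for an involution $w$. If $\ell(sws)=\ell(w)-2$ for a simple $s$, then as in \eqref{eq:complex} its characteristic function is the image under $h_s$ of that of an orbit in $I_EswsI_E$. If there is no such $s$, then $w$ lies in some $W_J$.
\end{proof}

\subsection{Characterization and multiplicities}
Conjugating $\theta$ by the adjoint torus translates $\YY$ by an arbitrary element of $P$, and affects neither $m(I(\chi))$ nor the semisimple parameters. So from now on $\mu=\rho$.

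Let $A=\CC[\Lambda]$ be the Bernstein subalgebra of $\HH$. The center of $\HH$ is $A^W$. For any representation, the Iwahori fixed vectors are isomorphic as an $A$-module to the unramified part of the normalized Jacquet module. The $A$-module $\mathbf M$ is finitely generated, and by Frobenius reciprocity
\begin{equation}\label{eq:fiber}
m(I(\chi^{-1}))=\dim\Hom_A(\mathbf M,\chi).
\end{equation}
Let $\mathfrak p\subset A$ be the ideal of $S^\vee$, and $\mathbb K$ the fraction field of $A/\mathfrak p$.

\begin{lemma}\label{lem:support}
The support of $\mathbf M$ is contained in $W\cdot S^\vee$.
\end{lemma}

\begin{lemma}\label{lem:rank}
The localization $\mathbf M_{\mathfrak p}$ is a vector space of dimension $m(G)$ over $\mathbb K$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:lift}]
By \eqref{eq:fiber} and Lemma~\ref{lem:support}, $m(I(\chi))=0$ outside $W\cdot S^\vee$. By Lemma~\ref{lem:rank}, $m(I(\chi))=m(G)$ on a dense open subset of $S^\vee$. The torus $S^\vee$ contains the characters $q^{z\rho}$, $z\in\CC$. So for general $\chi\in S^\vee$ the intertwining operators give $I(w\chi)\cong I(\chi)$, and the same multiplicity holds on a dense open subset of each $wS^\vee$. Upper semicontinuity of \eqref{eq:fiber} completes the proof of Theorem~\ref{thm:main}.

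The module $\mathbf M$ is finitely generated over $A^W$. Hence a maximal ideal of $A^W$ annihilates a simple quotient of $\mathbf M$ if and only if it lies in the support. Since $S^\vee$ is stable under inversion, Theorem~\ref{thm:lift} follows.
\end{proof}

Both lemmas use the geometric lemma on $\mathfrak X$ (see \cite{HW,Offen}). Each $B(E)$-orbit meets the normalizer of $T$ in one $T(E)$-orbit. Let $\mathbf N_w\subset\mathfrak X$ be the set of elements which represent an involution $w\in W$. The stabilizer of such an element in $T(E)$ is $\{t:t=w(\bar t)\}$, and its lattice of valuations lies between $(1+w)\Lambda$ and $\Lambda^w$. The modulus characters cancel on it, because $\rho-w\rho$ is orthogonal to $\Lambda^w$. Hence the $A$-module $\mathbf L$ has a filtration whose quotients are the permutation modules
\begin{equation}\label{eq:strata}
\CC[T(\oo_E)\backslash\mathbf N_w],\qquad w^2=1.
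\end{equation}
The same holds for the $C$-invariant functions, with $\mathbf N_w/C$ in place of $\mathbf N_w$.

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Assume first that $q\equiv1\pmod 4$, and let $i\in\oo$ be a square root of $-1$. Let $\lambda=(1+w)\nu$ with $\nu\in P$, and suppose $\lambda\in\Lambda$. Then $\kappa=\nu-w\nu$ lies in $\Lambda$, and $\lambda+\kappa=2\nu$. On $\mathbf N_w$, the element $\lambda(\varpi_E)$ acts as multiplication by $\lambda(-1)$, and $\kappa(i)$ as multiplication by $\kappa(-1)$. The product of these lies in $C$. So $\Lambda\cap(1+w)P$ acts trivially on $T(\oo_E)\backslash\mathbf N_w/C$.

A character $\chi$ which is trivial on this lattice extends to a character $\widetilde\chi$ of $P$ with $w\widetilde\chi=\widetilde\chi^{-1}$. Regard $\widetilde\chi$ as an element of the simply connected cover of $G^\vee$. Then dual fundamental characters take the same value on $\widetilde\chi$. The semisimple classes with this property form an affine space of dimension $\dim S^\vee$. The fixed torus of $-w_0$ in the cover maps to this space by a finite morphism, so it maps onto it. Hence $\chi\in W\cdot S^\vee$.

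Let $z\in A^W$ vanish on $S^\vee$. We have shown that $z$ annihilates each quotient of the filtration of $\mathbf L^C$. Since $\mathbf M\subset\mathbf L^C$,
\[
\langle z^{|W|}h_w\mathbf f_y,\mathbf f_{y'}\rangle=0\qquad\text{for all }w,y,y'.
\]
By \eqref{eq:standard} and Bernstein's presentation, the left-hand side is a Laurent polynomial in $q^{1/2}$ which does not otherwise depend on $F$. It vanishes for infinitely many $q$, hence for all $q$. The form on $\mathbf M$ is nondegenerate, so $z^{|W|}\mathbf M=0$ in general.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
The module \eqref{eq:strata} is supported on the characters with $w\chi=\chi^{-1}$. This set contains all the $q^{z\rho}$ only if $w=w_0$. So only the quotient for $w_0$ survives localization at $\mathfrak p$.

Write $\alpha^*=-w_0\alpha$, and let $e$ be the number of simple roots with $\alpha^*=\alpha$. For $n_0\in\mathbf N_{w_0}$, the set $\mathbf N_{w_0}$ consists of the elements $\prod\alpha^\vee(t_\alpha)n_0$ with $t_{\alpha^*}=\bar t_\alpha$. The $T(E)$-orbits are classified by the classes of the $t_\alpha$, $\alpha=\alpha^*$, modulo norms. Hence the quotient for $w_0$ is $(A/\mathfrak p)^{2^e}$, and $\mathbf L_{\mathfrak p}\cong\mathbb K^{2^e}$. We shall construct a basis of $\mathbf L_{\mathfrak p}$ with $m(G)$ elements in $\mathbf M$ and the rest in $\mathbf M^\perp$. By Proposition~\ref{prop:galois} this proves the lemma.

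\emph{Step 1: the functions.} Realize the reduction of $G$ as the derived group of a group $\sG$ with connected center, and let $\sigma\in\sT$ lift $\rho(-1)$. We use the notation of Section~\ref{sub:statement} for the height grading. Let $\mathfrak X^0$ be the set of $x\in\mathfrak X\cap G(\oo_E)$ whose reduction lies in $\XX\sigma^{-1}$. Functions on $\XX$ inflate to functions on $\mathfrak X^0$, compatibly with the finite Hecke algebra and, up to a constant, with the forms.

The involution $\Ad\rho(-1)$ is quasi-split, so the geometric class of $\sigma$ contains representatives of $w_0$. They form a single coset of $\{t\in T:w_0(t)=t^{-1}\}$. This group is connected, so it equals $\sT_{w_0}$. By Lang's theorem $\NN_{w_0}$ is not empty, and it is a single orbit $\sT_{w_0}n$. We may take $n_0$ to be the Teichm\"uller lift of $n\sigma^{-1}$. There are $2^e$ characters $\omega$ of $\sT_{w_0}$ which are trivial on all $t\,w_0(t)^{-1}$, $t\in T(k)$. Each defines a $B(k)$-invariant function on $\XX$, supported on the big cell, by $tn\mapsto\omega(t)$. Let $\mathbf g_\omega\in\mathbf L$ be its inflation.

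By \eqref{eq:mG}, exactly $m(G)$ of these characters have the form $\omega_\delta$. For them, \eqref{eq:Msp} shows that $\mathbf g_\omega$ is inflated from $\MM$. It is invariant under $C$, because $C\subset\sT_{w_0}$ and roots are trivial on $C$. The average over $C$ of the inflation of $f_y$ is a multiple of one of the generators of $\mathbf M$. Hence $\mathbf g_\omega\in\mathbf M$. For the other characters, $\mathbf g_\omega$ is orthogonal to the inflation of $\LL^{\mathrm{sp}}=\MM$. By \eqref{eq:restrict} this inflation contains $\mathbf M|_{\mathfrak X^0}$, so $\mathbf g_\omega\in\mathbf M^\perp$.

\emph{Step 2: linear independence.} For $f\in\mathbf L$ and $tn_0\in\mathbf N_{w_0}$ put
\[
Rf(t)=\int_{N(E)}f(u\cdot tn_0)\,du.
\]
The integral converges because unipotent orbits are closed, and it factors through the Jacquet module. Under $R$, an element $\lambda\in\Lambda$ acts by a nonzero multiple of a translation which shifts $\val t$ by $\lambda-w_0\lambda$. The ideal $\mathfrak p$ acts by zero.

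Suppose $u\cdot tn_0\in G(\oo_E)$. Then $ut\bar u\in G(\oo_E)$ for some $\bar u$ in the opposite unipotent subgroup. The diagonal matrix coefficients of lowest weight vectors show that $\val t$ is a sum of negative roots. If $\val t=0$, then $ut\bar u$ lies in the big cell over $\oo_E$, so $u\in N(\oo_E)$. Thus $R\mathbf g_\omega$ is supported on valuations in the negative cone, and on valuation $0$ it is a nonzero multiple of $\omega$.

Choose a complement $\Lambda'$ of $\Lambda^{w_0}$ in $\Lambda$, so that $\CC[\Lambda']=A/\mathfrak p$. A linear relation among the $\mathbf g_\omega$ in $\mathbf L_{\mathfrak p}$ would give $\sum a_\omega R\mathbf g_\omega=0$ with $a_\omega\in\CC[\Lambda']$, not all zero. Among the $\lambda$ occurring in the $a_\omega$, take one with $(\lambda,\rho)$ maximal. Only this $\lambda$ contributes on the valuation $\lambda-w_0\lambda$. We obtain a nontrivial linear relation among the characters $\omega$, which is impossible.
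\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} P. Achar and A.-M. Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu \textbf{6} (2007).

\bibitem{AHV} J. Adams, J.-S. Huang and D. Vogan, \emph{Functions on the model orbit in $E_8$}, Represent. Theory \textbf{2} (1998).

\bibitem{Broussous} P. Broussous, \emph{Distinction of the Steinberg representation}, with an appendix by F. Court\`es, Int. Math. Res. Not. (2014).

\bibitem{BG} D. Bump and D. Ginzburg, \emph{Symmetric square $L$-functions on $\GL(r)$}, Ann. of Math. \textbf{136} (1992).

\bibitem{DeB1} S. DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat--Tits theory}, Ann. of Math. \textbf{156} (2002).

\bibitem{DeB2} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{35} (2002).

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

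\bibitem{Gao} F. Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. \textbf{290} (2017).

\bibitem{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

\bibitem{HW} A. Helminck and S. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. \textbf{99} (1993).

\bibitem{HK} R. Howlett and R. Kilmoyer, \emph{Principal series representations of finite groups with split $BN$ pairs}, Comm. Algebra \textbf{8} (1980).

\bibitem{Joseph} A. Joseph, \emph{A preparation theorem for the prime spectrum of a semisimple Lie algebra}, J. Algebra \textbf{48} (1977).

\bibitem{Kable1} A. Kable, \emph{The tensor product of exceptional representations on the general linear group}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{34} (2001).

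\bibitem{Kable2} A. Kable, \emph{On a conjecture of Savin}, Int. Math. Res. Not. (2002).

\bibitem{Kaplan1} E. Kaplan, \emph{Representations distinguished by pairs of exceptional representations and a conjecture of Savin}, arXiv preprint, November 2014.

\bibitem{Kaplan2} E. Kaplan, \emph{The characterization of theta-distinguished representations of $\GL_n$}, arXiv:1502.06643.

\bibitem{Kaplan3} E. Kaplan, \emph{Theta distinguished representations, inflation and the symmetric square $L$-function}, arXiv:1411.5051.

\bibitem{KY} E. Kaplan and S. Yamana, \emph{Twisted symmetric square $L$-functions for $\GL_n$ and invariant trilinear forms}, Math. Z. \textbf{285} (2017).

\bibitem{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

\bibitem{Katz} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

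\bibitem{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984).

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem{Knapp} A. Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem{Kostant} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012).

\bibitem{LR} S. Larson and A. Romanov, \emph{A categorification of the Lusztig--Vogan module}, arXiv:2203.09007.

\bibitem{Letellier} E. Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem{Li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

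\bibitem{LS} H. Y. Loke and G. Savin, \emph{Modular forms on non-linear double covers of algebraic groups}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{Lusztig} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. \textbf{94} (1992).

\bibitem{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. \textbf{71} (1983).

\bibitem{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994); \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

\bibitem{Offen} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017).

\bibitem{Pan} D. Panyushev, \emph{Complexity and nilpotent orbits}, Manuscripta Math. \textbf{83} (1994).

\bibitem{Prasad} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.

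\bibitem{Richardson} R. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988).

\bibitem{Savin} G. Savin, \emph{On the tensor product of theta representations of $\GL_3$}, Pacific J. Math. \textbf{154} (1992).

\bibitem{Shtotland} G. Shtotland, \emph{Iwahori Matsumoto presentation for modules of Iwahori fixed functions on symmetric spaces}, arXiv:2406.16070.

\bibitem{Springer1} T. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. \textbf{36} (1976).

\bibitem{Springer2} T. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem{Tsai} W.-Y. Tsai, \emph{Some genuine small representations of a nonlinear double cover}, arXiv:1412.4274.

\bibitem{Vogan} D. Vogan, \emph{The character table for $E_8$}, Notices Amer. Math. Soc. \textbf{54} (2007).

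\bibitem{Yamana} S. Yamana, \emph{Local symmetric square $L$-factors of representations of general linear groups}, Pacific J. Math. \textbf{286} (2017).

\end{thebibliography}

\end{document}
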